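\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\vare}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{prbl}[equation]{Problem}

\title{Singular values of curved Hilbert commutators}
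\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Schatten class membership of $[b,H_\gamma]$ for all exponents and all monomial curves $\gamma$ in $\R^n$. The cut-off is the larger of the homogeneous dimension and $\tau=\frac{n(n+1)}2+1$, the convergence exponent in Tarry's problem. The weak class $S^{\tau,\infty}$ corresponds to a Besov space and carries a non-local Weyl law. For the parabola the singular values satisfy
\[
\lim_{j\to\infty}j\,\sigma_j([b,H_\gamma])^4=\frac12\int_{\R}\int_{\R^2}\frac{\abs{b(x)-b(x-\gamma(t))}^4}{t^4}\ud x\ud t
\]
whenever the integral is finite. We also find, up to its boundary, the range of exponents $p<q$ in which a non-zero commutator can map $L^p$ to $L^q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $b\in L^1_{\loc}(\R^n;\C)$. We consider the commutator
\[
[b,H_\gamma]f=bH_\gamma f-H_\gamma(bf),\qquad H_\gamma f(x)=p.v.\int_\R f(x-\gamma(t))\frac{\ud t}{t},
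\]
along a monomial curve
\[
\gamma(t)=(t^{\beta_1},\dots,t^{\beta_n}),\qquad \gamma(-t)=(\delta_1t^{\beta_1},\dots,\delta_nt^{\beta_n}),\qquad t>0.
\]
Here $1=\beta_1<\dots<\beta_n$, and the signs $\delta_i=\pm1$ are not all positive. Any monomial curve with distinct exponents is brought to this form by reflections and a change of the parameter. The boundedness of the commutator is now understood:
\[
\Norm{[b,H_\gamma]}{L^p\to L^p}\sim\Norm{b}{\BMO_\gamma},\qquad 1<p<\infty.
\]
The upper bound is due to Bongers, Guo, Li and Wick \cite{BGLW}. The lower bound was proved by Oikari \cite{O22} for the parabola, by Li, Martikainen and Oikari \cite{LMO} in the plane, and by Li and Zeng \cite{LZ} in all dimensions. Compactness is studied in \cite{O23}. In these results the condition on $b$ is the one that a Calder\'on--Zygmund operator with the same dilations would give.

We determine the decay of the singular values $\sigma_1\geq\sigma_2\geq\dots$ of $[b,H_\gamma]$ on $L^2$, and here the dilations no longer predict the answer. Recall that an operator belongs to the Schatten class $S^p$ if $(\sigma_j)\in\ell^p$, and to $S^{p,r}$ if $(\sigma_j)$ is in the Lorentz space $\ell^{p,r}$. In particular, $S^{p,\infty}$ means that $\sigma_j=O(j^{-1/p})$. Two numbers compete,
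\[
\abs{\beta}=\beta_1+\dots+\beta_n\qquad\text{and}\qquad\tau=\frac{n(n+1)}2+1.
\]
The first is the homogeneous dimension. The second is the convergence exponent of the singular integral in Tarry's problem: by Arkhipov, Karatsuba and Chubarikov \cite{AKC}, the function $\xi\mapsto\int_0^1e^{i(\xi_1t+\dots+\xi_nt^n)}\ud t$ belongs to $L^p(\R^n)$ exactly when $p>\tau$. We measure the symbol by
\[
\Norm{b}{\dot B_p}^p=\int_\R\int_{\R^n}\abs{b(x)-b(x-\gamma(t))}^p\ud x\frac{\ud t}{\abs{t}^{1+\abs{\beta}}}.
\]
This is the anisotropic Besov seminorm of smoothness $\abs\beta/p$, see Lemma \ref{lem:besov}. Our first result covers all Schatten classes.

\begin{thm}\label{thm:main1}
Let $b\in L^1_{\loc}(\R^n;\C)$. If $\max(\tau,\abs\beta)<p<\infty$, then
\[
\Norm{[b,H_\gamma]}{S^p}\sim\Norm{b}{\dot B_p}.
\]
If $0<p\leq\max(\tau,\abs\beta)$, then $[b,H_\gamma]\in S^p$ only when $b$ is constant.
\end{thm}

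Our main result describes what happens at the exponent $\tau$. To state it, index the coordinates of $\eta\in\R^{n-1}$ by $j\in\{1,\dots,n\}\setminus\{n-1\}$, and set, for $\eta_n\neq0$,
\[
\calA(\eta)=\int_\R\exp\Big(-i\sum_{j\neq n-1}\frac{\eta_jv^j}{j!}\Big)\ud v .
\]
We define
\[
\kappa_n=\int_{\{\abs{\calA}>1\}}\abs{\eta_n}\ud\eta,\qquad V=\prod_i\beta_i\prod_{i<l}(\beta_l-\beta_i),\qquad c_\gamma=\frac{\kappa_n}{(2\pi)^nV}.
\]
We will see that $0<\kappa_n<\infty$.

\begin{thm}\label{thm:main2}
Let $b\in L^1_{\loc}(\R^n;\C)$. Then
\begin{equation}\label{eq:critical}
\Norm{[b,H_\gamma]}{S^{\tau,\infty}}\sim\Norm{b}{\dot B_\tau},
\end{equation}
and $[b,H_\gamma]\in S^{\tau,r}$ with $1\le r<\infty$ only when $b$ is constant. If the quantities in \eqref{eq:critical} are finite and $\gamma$ is not an odd function, then
\begin{equation}\label{eq:weyl}
\lim_{j\to\infty}j\,\sigma_j([b,H_\gamma])^\tau=c_\gamma\Norm{b}{\dot B_\tau}^\tau.
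\end{equation}
\end{thm}

The moment curve $(t,t^2,\dots,t^n)$ is not odd and has $\abs\beta=\tau-1$. Thus its cut-off exceeds the homogeneous dimension by one, and \eqref{eq:weyl} applies to it. For the parabola we have $\tau=4$, $V=2$ and $\abs{\calA(\eta)}=(2\pi/\abs{\eta_2})^{1/2}$. Hence $\kappa_2=4\pi^2$ and $c_\gamma=\frac12$, which is the formula in the abstract.

Above $\tau$ we can treat the whole Lorentz scale. For $(x,k)\in\R^n\times\Z$ let
\[
Q(x,k)=x+\prod_{i=1}^n[-e^{k\beta_i},e^{k\beta_i}],\qquad\omega_b(x,k)=\fint_{Q(x,k)}\abs{b-\ave{b}_{Q(x,k)}},
\]
and let $\nu$ be the measure with $\int F\ud\nu=\sum_ke^{-k\abs\beta}\int F(x,k)\ud x$.

\begin{thm}\label{thm:main3}
Let $b\in L^1_{\loc}(\R^n;\C)$, $\tau<p<\infty$ and $1\leq r\leq\infty$. Then
\[
\Norm{[b,H_\gamma]}{S^{p,r}}\sim\Norm{\omega_b}{L^{p,r}(\nu)}.
\]
\end{thm}

Consequently the weak class at the cut-off is characterized for every monomial curve, and there are three regimes.
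\begin{enumerate}[$(i)$]
\item If $\abs\beta<\tau$, then $S^{\tau,\infty}$ corresponds to $\dot B_\tau$, which contains $C^\infty_c$.
\item If $\abs\beta>\tau$, then $S^{\abs\beta,\infty}$ corresponds to $\omega_b\in L^{\abs\beta,\infty}(\nu)$, which again holds on $C_c^\infty$.
\item If $\abs\beta=\tau$, as for $\gamma(t)=(t,t^3)$, then only constants give a commutator in $S^{\tau,\infty}$.
\end{enumerate}

\vspace{0.2cm}

Let us compare with the classical theory, which begins with the work of Peller \cite{Peller} on the line. Janson and Wolff \cite{JW} proved that a Riesz commutator in $\R^n$, $n\geq2$, belongs to $S^p$ exactly for $b\in\dot B^{n/p}_{p,p}$ if $p>n$, and only for constant $b$ if $p\leq n$. At the cut-off, $S^{n,\infty}$ corresponds to the Sobolev condition $\nabla b\in L^n$, see \cite{RS,CST,LMSZ}. The associated Weyl law, due to Frank, Sukochev and Zanin \cite{FSZ}, recovers the local energy $\int\abs{\nabla b}^n$. For later developments see \cite{FLL,H24,H26}. To our knowledge, no Schatten class result was available for commutators along curves.

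Regime $(ii)$ follows the classical pattern, in the form given by Rochberg and Semmes \cite{RS}. Regime $(i)$ does not. Heuristically, a Calder\'on--Zygmund commutator has one significant singular value for each cube, of the size of the oscillation $\omega$ of $b$ on that cube. For a kernel carried by a curve, each cube contributes the whole sequence $\omega j^{-1/\tau}$, $j\geq1$. When $\abs\beta<\tau$ these tails dominate, and all the scales appear in the leading term \eqref{eq:weyl}.

The proofs use several known ideas. The count of frequencies in Lemma \ref{lem:boxes} is that of \cite{AKC}, see also \cite{BGGIST}, and Cwikel's inequality \cite{Cwikel} turns it into a bound for one scale. We split the symbol into Littlewood--Paley pieces as in Janson and Peetre \cite{JP}. However, at the exponent $\tau$ the scales of the operator are not almost orthogonal with respect to frequency annuli. We separate them by lacunary sectors, in the spirit of \cite{NSW}. For the Weyl law we show that almost all the relevant frequencies see a single point of the curve, and near that point the multiplier is modelled by $\calA$. This reduces the problem to Szeg\H{o}'s limit theorem. Lemma \ref{lem:local}, which is used for the lower bounds, combines the chains of $n$ arcs of Li and Zeng \cite{LZ} with the Fourier expansion device of Janson \cite{Janson}.

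In Section \ref{sect:ext} we turn to the $L^p\to L^q$ upper bound asked for in \cite{O22}, and show that it fails outside the $L^p$ improving range.

\subsection{Basic notation}
We write $\ave{b}_Q=\fint_Qb$. Implicit constants may depend on $\gamma$ and on the exponents. We put $e^{s\beta}x=(e^{s\beta_i}x_i)_i$ and $\delta x=(\delta_ix_i)_i$. The sets $Q(x,k)$ are the balls of radius $e^k$ in the metric $\max_i\abs{x_i-y_i}^{1/\beta_i}$. The two branches of the curve are $\gamma_\pm(s)=\gamma(\pm e^s)$, so that $\gamma_-=\delta\gamma_+$ and
\begin{equation}\label{eq:trunc}
H_\gamma f=\lim_{K\to\infty}H^Kf,\qquad H^Kf(x)=\int_{-K}^K\big(f(x-\gamma_+(s))-f(x-\gamma_-(s))\big)\ud s.
\end{equation}
For $f\in C^\infty_c$ the convergence is locally uniform. Thus $[b,H_\gamma]$ is defined as a form on $C_c^\infty\times C_c^\infty$. Its norms are infinite unless this form is given by a bounded operator.

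Let $N(y,T)=\#\{j:\sigma_j(T)>y\}$ and $\Norm{T}{S^{p,\infty}}^p=\sup_yy^pN(y,T)$. We let $f(x)$ denote multiplication by $f$, and $g(D)$ the Fourier multiplier $g$, with $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\ud x$. The inequalities of Kato--Seiler--Simon and Cwikel \cite[Theorems 4.1 and 4.2]{Simon} state that, for $2<p<\infty$,
\begin{equation}\label{eq:cwikel}
\Norm{f(x)g(D)}{S^p}\lesssim\Norm{f}{L^p}\Norm{g}{L^p},\qquad\Norm{f(x)g(D)}{S^{p,\infty}}\lesssim\Norm{f}{L^p}\Norm{g}{L^{p,\infty}}.
\end{equation}
We also use the following standard facts \cite{BS,Simon}. The classes $S^{p,r}$ are the real interpolation spaces of the scale $S^p$, with the bounded operators at $p=\infty$. For $p>1$ and $r\geq1$ they have an equivalent norm that is lower semicontinuous in the weak operator topology, so Minkowski's inequality and Fatou's lemma apply to them. Finally, let $\Delta(T)=\limsup_{y\to0}y^\tau N(y,T)$. Ky Fan's inequality $N(y+y',T+T')\leq N(y,T)+N(y',T')$ gives the following principle:
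\begin{equation}\label{eq:perturb}
\begin{gathered}
\text{if }\lim_{y\to0}y^\tau N(y,T_m)=c_m,\quad c_m\to c\quad\text{and}\quad\Delta(T-T_m)\to0,\\
\text{then }\lim_{y\to0}y^\tau N(y,T)=c.
\end{gathered}
\end{equation}
The last conclusion is equivalent to $j\sigma_j(T)^\tau\to c$.

\section{Proof of Theorem \ref{thm:main3}}

In this section we also prove the upper bound in \eqref{eq:critical}.

\subsection{Localization and the lower bound}
Given $\phi\in C^\infty_c((0,\infty)^n)$, write $\phi(z)=\int h(\xi)e^{i\xi\cdot z}\ud\xi$ and set
\[
\calM_\phi T=\int h(\xi)\,e^{i\xi\cdot x}Te^{-i\xi\cdot x}\ud\xi.
\]
This multiplies the kernel of $T$ by $\phi(x-y)$. The map $\calM_\phi$ is bounded on the operators from $L^p$ to $L^q$, and on $S^{p,r}$, with norm $\lesssim\Norm{h}{L^1}$. This bound does not change when $\phi$ is dilated. Since $\phi$ vanishes on $\gamma_-$, a bounded commutator satisfies
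\begin{equation}\label{eq:schur}
\ave{\calM_\phi[b,H_\gamma]f,g}=\iint\phi(\gamma_+(s))\big(b(x)-b(x-\gamma_+(s))\big)f(x-\gamma_+(s))\overline{g(x)}\ud s\ud x.
\end{equation}
For $f,g\in C_c^\infty$ this is Fubini's theorem, since the forms $[b,H^K]$ evaluated at the modulated functions are $O(1+\abs\xi)$ uniformly in $K$. It extends by mollification to bounded $f,g$ of compact support.

Fix $0\leq\phi\leq1$ with $\phi=1$ on $\gamma_+([0,1])$, and let $\psi=\phi\circ\gamma_+$. Let $\calM_k$ be the map associated with $\phi_k(z)=\phi(e^{-k\beta}z)$. Let $B_k(f,g)$ be the right-hand side of \eqref{eq:schur} for $\phi_k$, which is defined for every $b\in L^1_{\loc}$. Note that $\phi_k(\gamma_+(s))=\psi(s-k)$ and $\sum_k\phi_k^2\lesssim1$.

\begin{lem}\label{lem:local}
There is an integer $A\geq1$ such that, for all $b\in L^1_{\loc}$, $x\in\R^n$ and $k\in\Z$,
\[
\omega_b(x,k-A)\lesssim e^{-k\abs\beta}\sup\big\{\abs{B_k(f,g)}:\abs f,\abs g\leq1_{Q(x,k+A)}\big\}.
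\]
\end{lem}

\begin{proof}
We may assume that $x=0$ and $k=0$. Let $\Gamma(s)=\sum_{i=1}^n\gamma_+(s_i)$. A non-trivial exponential sum with $n$ terms has at most $n-1$ real zeros, so $\det D\Gamma(s)\neq0$ when the $s_i$ are distinct. Hence $\Gamma$ is a diffeomorphism on some open set $O\subset(0,1)^n$. Take a ball $O'\Subset O$, a point $z\in\Gamma(O')$, and $J\in C_c^\infty(O)$ equal to $\abs{\det D\Gamma}$ on $O'$. Let $A$ be so large that $Q=Q(0,-A)$ satisfies $z+Q-Q\subset\Gamma(O')$. For $f=1_{Q-z}$ and a suitable $g$ with $\abs g\leq1_Q$, we have
\begin{align*}
\tfrac12\abs Q^2\omega_b(0,-A)&\leq\iint(b(x)-b(y))f(y)\overline{g(x)}\ud x\ud y\\
&=\iint\big(b(y+\Gamma(s))-b(y)\big)f(y)\overline{g(y+\Gamma(s))}J(s)\ud s\ud y.
\end{align*}
We telescope the difference through the points $w=y+\sum_{l\leq i}\gamma_+(s_l)$. In the $i$th term we freeze the variables $s_l$, $l\neq i$. What remains is
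\[
\iint J(s)\big(b(w)-b(w-\gamma_+(s_i))\big)f(w-\gamma_+(s_i)-v)\overline{g(w+v')}\ud s_i\ud w,
\]
where $v$ and $v'$ are bounded vectors. Fourier inversion in the variable $e^{s_i}$ gives
\[
J(s)=\psi(s_i)\int_\R h(\theta)\exp(i\theta e^{s_i})\ud\theta,\qquad\Norm{h}{L^1}\lesssim1,
\]
uniformly in the frozen variables. Now $e^{s_i}$ is the difference of the first coordinates of $w$ and $w-\gamma_+(s_i)$. So the exponential can be absorbed into $f$ and $g$. The $i$th term is therefore an integral, of bounded total mass, of forms $B_0(f',g')$ with $\abs{f'},\abs{g'}\leq1_{Q(0,A)}$, provided that $A$ is large.
\end{proof}

Let $\Norm{b}{\dot B_p^+}$ be defined like $\Norm{b}{\dot B_p}$, but with the integral restricted to $t>0$.

\begin{lem}\label{lem:besov}
Let $1\leq p<\infty$. Then $\Norm{b}{\dot B_p^+}\sim\Norm{b}{\dot B_p}\sim\Norm{\omega_b}{L^p(\nu)}$. If $p\leq\abs\beta$, these are finite only for constant $b$. If $b\in C^\infty_c$, then $\omega_b\in L^{\abs\beta,\infty}(\nu)\cap L^\infty(\nu)$.
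\end{lem}

\begin{proof}
Take absolute values inside $B_k$ in Lemma \ref{lem:local} and apply H\"older's inequality. This gives $\Norm{\omega_b}{L^p(\nu)}\lesssim\Norm{b}{\dot B_p^+}$. In the other direction, telescoping averages at Lebesgue points gives
\[
\Norm{b-b(\cdot-h)}{L^p}\lesssim\sum_{j\leq k+1}\Norm{\omega_b(\cdot,j)}{L^p},\qquad h\in Q(0,k).
\]
We use this for $h=\gamma(t)$, $e^{k-1}<\abs t\leq e^k$, and multiply by $e^{-k\abs\beta/p}$. Young's inequality on $\Z$ then yields $\Norm{b}{\dot B_p}\lesssim\Norm{\omega_b}{L^p(\nu)}$.

Let $p\leq\abs\beta$ and $\omega_b\in L^p(\nu)$. Mollification preserves this condition, so we may assume that $b$ is smooth. If $\partial_1b\neq0$ somewhere, then $\omega_b(x,k)\gtrsim e^k$ on a fixed ball as $k\to-\infty$, because $\beta_i>1$ for $i\geq2$. This contradicts $\omega_b\in L^p(\nu)$. Hence $b$ and $\omega_b$ do not depend on $x_1$, and integrability forces $\omega_b=0$.

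If $b\in C^\infty_c$, then $\omega_b(\cdot,k)\lesssim\min(e^k,e^{-k\abs\beta})$, and it is supported in a set of measure $\lesssim\max(1,e^{k\abs\beta})$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main3}]
Consider the sublinear map
\[
\Psi T(x,k)=\Norm{1_{Q(x,k+A)}(\calM_kT)1_{Q(x,k+A)}}{L^2\to L^2}.
\]
It takes bounded operators to $L^\infty(\nu)$. If $T\in S^2$ has the kernel $t(y,z)$, then
\[
\int(\Psi T)^2\ud\nu\lesssim\sum_k\iint\phi_k(y-z)^2\abs{t(y,z)}^2\ud y\ud z\lesssim\Norm{T}{S^2}^2.
\]
By interpolation, $\Psi$ maps $S^{p,r}$ to $L^{p,r}(\nu)$ for $2<p<\infty$. By \eqref{eq:schur} and Lemma \ref{lem:local}, we have $\omega_b(x,k-A)\lesssim\Psi[b,H_\gamma](x,k)$. Since a shift in $k$ only multiplies $\nu$ by a constant, the claim follows.
\end{proof}

\subsection{Geometry behind the cut-off}
In this subsection the parameter $s$ stays in a fixed interval $[-K,K]$, and constants may depend on $K$. For an interval $I$ and $\xi\in\R^n$, let
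\[
\varphi_\xi(s)=\xi\cdot\gamma_+(s)=\sum_i\xi_ie^{\beta_is},\qquad g_I(\xi)=\int_Ie^{-i\varphi_\xi(s)}\ud s.
\]
Thus $g_I(D)f(x)=\int_If(x-\gamma_+(s))\ud s$. The linear map $\xi\mapsto(\varphi^{(j)}_\xi(s))_{j=1}^n$ has a Vandermonde determinant of absolute value $Ve^{\abs\beta s}$, so we may use these derivatives as coordinates of $\xi$.

The functions $\varphi_\xi'$ are the solutions of $\prod_i(\partial_s-\beta_i)w=0$. Hence
\begin{equation}\label{eq:ode}
\varphi'_\xi(s+u)=\sum_{j=1}^n\varphi_\xi^{(j)}(s)w_j(u),\qquad w_j(u)=\frac{u^{j-1}}{(j-1)!}+O(u^n),
\end{equation}
where the $w_j$ are the fundamental solutions. The last of them is the divided difference
\[
w_n(u)=\sum_i\frac{e^{\beta_iu}}{\prod_{l\neq i}(\beta_i-\beta_l)},
\]
so that $\abs{w_n(u)}\sim\abs u^{n-1}$ for bounded $u$. Let $\mathbf n(s)$ be the frequency whose derivatives at $s$ are $(0,\dots,0,1)$. The formula for $w_n$ shows that
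\begin{equation}\label{eq:signs}
\text{the coordinates of $\mathbf n(s)$ are non-zero and alternate in sign.}
\end{equation}
For $\lambda\geq1$ and $\vare>0$ we define
\begin{gather*}
P_\lambda(s)=\{\xi:\abs{\varphi_\xi^{(j)}(s)}\leq\lambda^j,\ 1\leq j\leq n\},\qquad E_\lambda(I)=\bigcup_{s\in I}P_\lambda(s),\\
Z_\vare=\{\xi:\min(\abs{\xi_1},\abs{\xi_2})\leq\vare\abs\xi\}.
\end{gather*}
Note that $\abs{P_\lambda(s)}\sim\lambda^{\tau-1}$ and $Z_1=\R^n$. Differentiating \eqref{eq:ode}, we see that
\begin{equation}\label{eq:engulf}
P_\lambda(s')\subset P_{C_L\lambda}(s)\qquad\text{whenever }\abs{s-s'}\leq L/\lambda.
\end{equation}

\begin{lem}\label{lem:boxes}
Let $I\subset[-K,K]$ be an interval and $\lambda\geq1$. Then $\abs{g_I}\lesssim1/\lambda$ outside $E_\lambda(I)$. Moreover, for $\tau<p<\infty$,
\begin{equation}\label{eq:weak}
\Norm{g_I1_{Z_\vare}}{L^{\tau,\infty}}\lesssim(\vare\abs I)^{1/\tau},\qquad\Norm{g_I1_{Z_\vare}}{L^p}\lesssim\vare^{1/p}.
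\end{equation}
\end{lem}

\begin{proof}
For $\xi\neq0$, each of the equations $\varphi_\xi^{(j)}=\pm\lambda^j$ and $\varphi_\xi''=0$ has at most $n$ real solutions. So if $\xi\notin E_\lambda(I)$, we can split $I$ into $O(1)$ intervals, on each of which $\varphi'_\xi$ is monotone and $\abs{\varphi_\xi^{(j)}}\geq\lambda^j$ for one fixed $j$. Van der Corput's lemma gives the first claim.

On $P_\lambda(s)$ we have $\abs\xi\lesssim\lambda^n$. Fix the first $n-1$ derivatives of $\varphi_\xi$ at $s$. By \eqref{eq:signs}, the condition $\xi\in Z_\vare$ confines the $n$th derivative to two intervals of length $\lesssim\vare\lambda^n$. Thus $\abs{P_\lambda(s)\cap Z_\vare}\lesssim\vare\lambda^{\tau-1}$. By \eqref{eq:engulf}, the set $E_\lambda(I)$ is covered by $O(1+\lambda\abs I)$ boxes $P_{C\lambda}(s)$. Since $\abs{g_I}\leq\abs I$, only the levels $y<\abs I$ matter. For these we take $\lambda=C/y$ and obtain $\abs{\{\abs{g_I}>y\}\cap Z_\vare}\lesssim\vare\abs Iy^{-\tau}$. Both estimates in \eqref{eq:weak} follow.
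\end{proof}

\subsection{Summation over the scales}
From now on $(Y,X)$ is one of the pairs
\[
(L^{p,r}(\nu),S^{p,r}),\quad\tau<p<\infty,\ 1\leq r\leq\infty,\qquad\text{or}\qquad(L^\tau(\nu),S^{\tau,\infty}).
\]
In the latter case we put $p=\tau$.

\begin{lem}\label{lem:sum}
Let $I\subset[0,1]$ be an interval and $R\geq2$. Let $F(x,k)=f_k(x)$, where only finitely many $f_k$ are non-zero and $\hat f_k$ is supported in $\{\abs{e^{k\beta}\xi}\leq R\}$. Then
\[
\BNorm{\sum_kf_k(x)g_{k+I}(D)}{X}\lesssim\log R\,\Norm{F}{Y}.
\]
\end{lem}

\begin{proof}
It suffices to treat $Y=L^p(\nu)$, with $X=S^p$ for $p>\tau$ and $X=S^{\tau,\infty}$ for $p=\tau$. Indeed, replace each $f_k$ by a smooth frequency truncation that equals the identity on $\{\abs{e^{k\beta}\xi}\leq R\}$. We get a linear map defined on all of $L^p(\nu)$, which we can interpolate.

Consider the sectors
\[
\Sigma_m=\big\{\xi:e^{(\beta_2-1)m}\leq\abs{\xi_1/\xi_2}<e^{(\beta_2-1)(m+1)}\big\},\qquad\Pi_m=1_{\Sigma_m}(D).
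\]
They partition $\R^n$ up to a null set, and $e^{k\beta}\Sigma_{k+m}=\Sigma_m$. Moreover, $\Sigma_m\subset Z_{\vare_m}$ with $\vare_m=\min(1,e^{-(\beta_2-1)(\abs m-1)})$.

Let first $T=f(x)g_I(D)$, where $\hat f$ is supported in $\{\abs\xi\leq R\}$. By \eqref{eq:cwikel} and \eqref{eq:weak},
\[
\Norm{T\Pi_m}{X}\lesssim\vare_m^{1/p}\Norm{f}{L^p}.
\]
We need a similar estimate on the left. Let $M=2R\vare_l^{-1/(n+1)}$, and split $\Pi_l=\Pi'+\Pi''$ according to whether $\abs\xi\leq M$ or not. We have $\abs{\Sigma_l\cap\{\abs\xi\leq M\}}\lesssim\vare_lM^n$ and $\abs{g_I}\leq1$. So \eqref{eq:cwikel}, applied to $\Pi'f(x)$, gives
\[
\Norm{\Pi'T}{X}\lesssim(\vare_lM^n)^{1/p}\Norm{f}{L^p}.
\]
Multiplication by $f$ moves frequencies by at most $R$. A frequency within distance $R$ of $\Sigma_l\cap\{\abs\xi>M\}$ lies in $Z_\vare$ with $\vare=2(\vare_l+R/M)$. Hence $\Pi''T=\Pi''T1_{Z_\vare}(D)$, and $\Norm{\Pi''T}{X}\lesssim\vare^{1/p}\Norm{f}{L^p}$. Altogether,
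\[
\Norm{\Pi_lT\Pi_m}{X}\lesssim c_{l,m}\Norm{f}{L^p},\qquad c_{l,m}=\min\big(\vare_m,R^n\vare_l^{1/(n+1)}\big)^{1/p}.
\]

Now let $T_k=f_k(x)g_{k+I}(D)$. Since $g_{k+I}(\xi)=g_I(e^{k\beta}\xi)$, a dilation gives
\[
\Norm{\Pi_{k+l}T_k\Pi_{k+m}}{X}\lesssim c_{l,m}e^{-k\abs\beta/p}\Norm{f_k}{L^p}.
\]
For fixed $l$ and $m$, these operators have pairwise orthogonal ranges, and so do their adjoints. Their counting functions therefore add up, and
\[
\BNorm{\sum_k\Pi_{k+l}T_k\Pi_{k+m}}{X}\lesssim c_{l,m}\Norm{F}{L^p(\nu)}.
\]
It remains to note that
\[
\sum_{l,m}c_{l,m}\leq\sum_m\vare_m^{1/(2p)}\sum_l\min\big(1,R^n\vare_l^{1/(n+1)}\big)^{1/(2p)}\lesssim\log R.\qedhere
\]
\end{proof}

By reflection, the lemma also holds for the branches $\gamma_-$ and $-\gamma_\pm$. By transposition, it holds with the two factors in the opposite order.

\subsection{The upper bounds}

\begin{prop}\label{prop:upper}
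We have $\Norm{[b,H_\gamma]}{X}\lesssim\Norm{\omega_b}{Y}$. If $\omega_b\in L^\tau(\nu)$, then $[b,H^K]\to[b,H_\gamma]$ in $S^{\tau,\infty}$ as $K\to\infty$ through the integers.
\end{prop}

\begin{proof}
Let $\omega_b\in Y$. We have $\omega_b(x,k)\lesssim\omega_b(y,k+1)$ for all $y\in Q(x,k)$, so $\omega_b$ is bounded and $b$ can be convolved with Schwartz functions. Write $\zeta_k(x)=e^{-k\abs\beta}\zeta(e^{-k\beta}x)$. If $\zeta$ is a Schwartz function of mean zero, then splitting the convolution into shells gives
\[
\abs{\zeta_k*b(x)}\lesssim\sum_{m\geq0}e^{-m\abs\beta}\omega_b(x,k+m).
\]
The shift $F(x,k)\mapsto F(x,k+m)$ has norm $e^{m\abs\beta/p}$ on $Y$ for every $m\in\Z$. Hence
\begin{equation}\label{eq:LP}
\Norm{(x,k)\mapsto\zeta_k*b(x)}{Y}\lesssim\Norm{\omega_b}{Y},
\end{equation}
with a constant controlled by a Schwartz seminorm of $\zeta$.

Fix a Schwartz function $\theta$ with $\int\theta=1$ and $\hat\theta$ supported in the unit ball. Let $b_k=\theta_k*b$ and $F_d(\cdot,k)=b_{k-d-1}-b_{k-d}$. Then
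\begin{equation}\label{eq:Fd}
b=b_k+\sum_{d\geq0}F_d(\cdot,k)\quad\text{in }L^1_{\loc},\qquad\Norm{F_d}{Y}\lesssim e^{-d\abs\beta/p}\Norm{\omega_b}{Y}.
\end{equation}
Moreover, $F_d$ satisfies the support condition of Lemma \ref{lem:sum} with $R=e^{(d+1)\beta_n}$.

We treat the branch $\gamma_+$, the other one being symmetric. Let $A_k=g_{[k,k+1]}(D)$. For $u\in[0,1]$ set
\[
a_u(x,k)=b_k(x)-b_k(x-\gamma_+(k+u))=\big(\theta-\theta(\cdot-\gamma_+(u))\big)_k*b(x).
\]
By \eqref{eq:LP}, the functions $a_0$ and $\partial_ua_u$ have $Y$ norm $\lesssim\Norm{\omega_b}{Y}$, and they satisfy the support condition with $R=2$. Writing $a_u=a_0+\int_0^u\partial_va_v\ud v$, we obtain
\begin{align*}
[b,A_k]&=a_0(x,k)A_k+\int_0^1\partial_va_v(x,k)\,g_{k+[v,1]}(D)\ud v\\
&\qquad+\sum_{d\geq0}\big(F_d(x,k)A_k-A_kF_d(x,k)\big).
\end{align*}
For a finite set $S\subset\Z$, Lemma \ref{lem:sum} now gives
\[
\BNorm{\sum_{k\in S}[b,A_k]}{X}\lesssim\Norm{1_Sa_0}{Y}+\int_0^1\Norm{1_S\partial_va_v}{Y}\ud v+\sum_{d\geq0}(d+1)\Norm{1_SF_d}{Y}\lesssim\Norm{\omega_b}{Y}.
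\]
Here $1_S$ is a function of $k$. The first claim follows from \eqref{eq:trunc} and Fatou's lemma. If $Y=L^\tau(\nu)$, the middle expression tends to zero as $\min_{k\in S}\abs k\to\infty$, by dominated convergence. This gives the second claim.
\end{proof}

This completes the proof of Theorem \ref{thm:main3}. Together with Lemma \ref{lem:besov}, it also gives the upper bound in \eqref{eq:critical}.

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:main2}}

\subsection{The local model}
Fix $K$ and a partition of $[-K,K]$ into finitely many intervals. We write $E_\lambda=E_\lambda([-K,K])$. Let $\Xi_\lambda(s,\eta)$ be the frequency $\xi$ determined by
\[
\varphi_\xi^{(n-1)}(s)=0,\qquad\varphi_\xi^{(j)}(s)=\lambda^j\eta_j,\quad j\neq n-1.
\]
We call a compact set $\calK\subset[-K,K]\times\R^{n-1}$ \emph{admissible} if, for all $(s,\eta)\in\calK$, we have $\eta_n\neq0$ and $s$ is not an endpoint of an interval of the partition.

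\begin{lem}\label{lem:model}
Let $\calK$ be admissible, let $I$ be an interval of the partition, and let $R>0$. As $\lambda\to\infty$, the following hold uniformly for $(s,\eta)\in\calK$ and $\abs{\xi-\Xi_\lambda(s,\eta)}\leq R$.
\begin{enumerate}[$(i)$]
\item We have $\lambda\abs{g_I(\xi)}\to1_I(s)\abs{\calA(\eta)}$.
\item If $\gamma$ is not odd, then $\lambda g_I(\delta\xi)\to0$.
\end{enumerate}
In addition, we have the following.
\begin{enumerate}[$(i)$]
\setcounter{enumi}{2}
\item For large $\lambda$, the map $\Xi_\lambda$ is injective on $\calK$. Its Jacobian has absolute value $\lambda^\tau V^{-1}e^{-\abs\beta s}\abs{\eta_n}$.
\item For all $M\geq1$ and $\vare>0$ there is an admissible $\calK$ such that $\abs{E_{M\lambda}\setminus\Xi_\lambda(\calK)}\leq\vare\lambda^\tau$ for large $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$. Put $\varphi=\varphi_\xi$ and $\eta_{n-1}=0$, so that $\varphi^{(j)}(s)=\lambda^j\eta_j+O(1)$. Integrating \eqref{eq:ode}, we find that
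\[
\varphi(s+v/\lambda)-\varphi(s)\to\sum_j\frac{\eta_jv^j}{j!}
\]
locally uniformly in $v$. If $L$ and $\lambda$ are large and $L/\lambda\leq\abs u\leq2K$, then \eqref{eq:ode} also gives
\begin{equation}\label{eq:far}
\abs{\varphi'(s+u)}\geq c\lambda^n\abs u^{n-1}-C\sum_{j<n}\lambda^j\abs u^{j-1}\gtrsim L^{n-1}\lambda.
\end{equation}
Since $\varphi'$ has $O(1)$ intervals of monotonicity, these $u$ contribute $O(L^{1-n}/\lambda)$ to $g_I(\xi)$. In the same way, the part $\abs v>L$ of $\calA(\eta)$ is $O(L^{1-n})$. We let first $\lambda\to\infty$ and then $L\to\infty$.

$(ii)$. We have $\xi=\lambda^n\eta_n\mathbf n(s)+O(\lambda^{n-1})$. The signs $\delta_i$ are not all equal, so by \eqref{eq:signs} the vector $\delta\mathbf n(s)$ is not parallel to any $\mathbf n(s')$. By compactness,
\[
\max_{1\le j\leq n-1}\abs{\varphi_{\delta\xi}^{(j)}(s')}\gtrsim\lambda^n,\qquad s'\in[-K,K].
\]
Hence $\delta\xi\notin E_{M\lambda}$ for any fixed $M$ and large $\lambda$, and Lemma \ref{lem:boxes} applies.

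$(iii)$. Suppose that $\Xi_\lambda(s,\eta)=\Xi_\lambda(s',\eta')$, and let $\varphi$ be the corresponding phase. Then $\abs{\varphi'(s')}\lesssim\lambda$, so $\abs{s-s'}\lesssim1/\lambda$ by \eqref{eq:far}. The differential equation gives $\varphi^{(n+1)}=O(\lambda^n)$, so $\varphi^{(n)}$ does not vanish between $s$ and $s'$. Since $\varphi^{(n-1)}$ vanishes at both points, we get $s=s'$ and then $\eta=\eta'$.

For the Jacobian we use the coordinates $(\varphi_\xi^{(j)}(s))_j$ at the given point $s$. In them $\partial_{\eta_j}\Xi_\lambda=\lambda^je_j$, while the $(n-1)$th coordinate of $\partial_s\Xi_\lambda$ is $-\lambda^n\eta_n$. It remains to note that $n+\sum_{j\neq n-1}j=\tau$.

$(iv)$. By \eqref{eq:engulf}, the set $E_{M\lambda}$ is covered by boxes $P_{M'\lambda}(s_0)$, where $s_0$ runs through a $1/\lambda$-spaced subset of $[-K,K]$. Let $\rho>0$. We discard the boxes with $s_0$ within $\rho$ of an endpoint. From each remaining box we discard the part where $\abs{\varphi_\xi^{(n)}(s_0)}\leq\rho\lambda^n$. The discarded set has measure at most $C\rho\lambda^\tau$ for large $\lambda$, with $C$ independent of $\rho$. We choose $\rho=\vare/C$.

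Let $\xi$ be one of the remaining frequencies, and let $L=2(M')^{n-1}/\rho$. Since $\varphi_\xi^{(n+1)}=O(\lambda^n)$, we have $\abs{\varphi_\xi^{(n)}(s)}\geq\rho\lambda^n/2$ for $\abs{s-s_0}\leq L/\lambda$ when $\lambda$ is large. Therefore $\varphi_\xi^{(n-1)}$ vanishes at some such $s$. By \eqref{eq:engulf}, $\xi=\Xi_\lambda(s,\eta)$ with $\eta$ bounded, $\abs{\eta_n}\geq\rho/2$, and $s$ at distance at least $\rho/2$ from the endpoints.
\end{proof}

An \emph{arc} is a pair $\iota=(\pm,I)$, where $I$ is an interval of the partition. If $\gamma$ is odd, we only allow the sign $+$. We set
\[
g_{(+,I)}(\xi)=g_I(\xi),\qquad g_{(-,I)}(\xi)=g_I(\delta\xi),\qquad m_{(\pm,I)}=\frac{\kappa_n}V\int_Ie^{-\abs\beta s}\ud s.
\]
A bounded function $g$ is \emph{negligible} if $y^\tau\abs{\{\abs g>y\}}\to0$ as $y\to0$. Such a function is the sum of an $L^\tau$ function and a function of arbitrarily small $L^{\tau,\infty}$ norm. So \eqref{eq:cwikel} gives
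\begin{equation}\label{eq:negl}
\Delta(f(x)g(D))=0,\qquad f\in L^\tau,\quad g\text{ negligible}.
\end{equation}

The next lemma says that, up to a common phase, the multipliers of different arcs are disjointly supported and locally constant.

\begin{lem}\label{lem:structure}
We have $0<\kappa_n<\infty$. Let $R>0$ and tile $\R^n$ by a grid of cubes $\Lambda$ of side $R$. There are arcs $\iota(\Lambda)$, numbers $G_\Lambda\geq0$ and a function $U$ of modulus one with the following properties. For each arc $\iota$, let $G_\iota=\sum_{\iota(\Lambda)=\iota}G_\Lambda1_\Lambda$. Then $g_\iota-UG_\iota$ is negligible, and
\begin{equation}\label{eq:distr}
\lim_{y\to0}y^\tau\abs{\{G_\iota>y\}}=m_\iota,\qquad\sup_{y>0}y^\tau\abs{\{G_\iota>y\}}\leq2m_\iota.
\end{equation}
\end{lem}

\begin{proof}
The function $\calA$ is continuous on $\{\eta_n\neq0\}$ and satisfies $\calA((\lambda^j\eta_j)_j)=\lambda^{-1}\calA(\eta)$. Hence $\{\abs\calA=1\}$ is a null set. Since $\int_\R\exp(-iv^n)\ud v\neq0$, we also get $\kappa_n>0$. By Lemma \ref{lem:boxes}, the set $\{\abs{g_I}>1/\lambda\}$ lies in $E_{M\lambda}$ for a fixed $M$. By Lemma \ref{lem:model} $(i)$ and $(iii)$, for every admissible $\calK$,
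\[
\lambda^{-\tau}\abs{\{\abs{g_I}>1/\lambda\}\cap\Xi_\lambda(\calK)}\to\frac1V\int_\calK1_I(s)1_{\{\abs\calA>1\}}(\eta)e^{-\abs\beta s}\abs{\eta_n}\ud s\ud\eta.
\]
We enlarge $\calK$ and use Lemma \ref{lem:model} $(iv)$ to get
\begin{equation}\label{eq:distrg}
\lim_{y\to0}y^\tau\abs{\{\abs{g_\iota}>y\}}=m_\iota.
\end{equation}
In particular, $\kappa_n<\infty$ by \eqref{eq:weak}.

Let $\xi_\Lambda$ be the centre of $\Lambda$. Let $G_\Lambda=\max_\iota\abs{g_\iota(\xi_\Lambda)}$, and let $\iota(\Lambda)$ be an arc that attains this maximum. On $\Lambda$, choose $U$ so that $g_{\iota(\Lambda)}=U\abs{g_{\iota(\Lambda)}}$. Put $e_\iota=g_\iota-UG_\iota$.

Suppose that $\xi\in\Lambda$ and $\abs{e_\iota(\xi)}>1/\lambda$. Then some $\abs{g_{\iota'}}$ exceeds $1/(2\lambda)$ at $\xi$ or at $\xi_\Lambda$. Hence, for a fixed $M$ and large $\lambda$, either $\xi\in E_{M\lambda}$, or $\gamma$ is not odd and $\delta\xi\in E_{M\lambda}$. Take $\calK$ from Lemma \ref{lem:model} $(iv)$. Outside a set of measure $2\vare\lambda^\tau$, the point $\xi$, respectively $\delta\xi$, is of the form $\Xi_\lambda(s,\eta)$ with $(s,\eta)\in\calK$. By Lemma \ref{lem:model} $(i)$ and $(ii)$, there is then an arc $\iota_0$ such that, throughout $\Lambda$,
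\[
\lambda\abs{g_{\iota_0}}=\abs{\calA(\eta)}+o(1),\qquad\lambda g_{\iota'}=o(1)\quad\text{for }\iota'\neq\iota_0.
\]
If $\iota(\Lambda)=\iota_0$, this gives $\lambda e_\iota(\xi)=o(1)$. Otherwise $\abs{\calA(\eta)}=o(1)$ by the choice of $\iota(\Lambda)$, and again $\lambda e_\iota(\xi)=o(1)$. Both are impossible for large $\lambda$. Thus $\abs{\{\abs{e_\iota}>1/\lambda\}}\leq2\vare\lambda^\tau$ for large $\lambda$, and $e_\iota$ is negligible.

The limit in \eqref{eq:distr} now follows from \eqref{eq:distrg}. To get the bound for the supremum, replace by zero the finitely many $G_\Lambda$ that exceed a small threshold. This changes each $G_\iota$ by a negligible function.
\end{proof}

\subsection{A bounded range of scales}

\begin{prop}\label{prop:weyl}
Let $a^\pm\in C^1([-K,K];L^\tau(\R^n))$. If $\gamma$ is odd, assume that $a^-=0$. Then the operator
\[
Tf(x)=\sum_\pm\int_{-K}^Ka^\pm(x,s)f(x-\gamma_\pm(s))\ud s
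\]
satisfies
\[
\lim_{y\to0}y^\tau N(y,T)=c_\gamma\sum_\pm\int_{-K}^K\int_{\R^n}\abs{a^\pm(x,s)}^\tau\ud x\,e^{-\abs\beta s}\ud s.
\]
\end{prop}

\begin{proof}
Partition $[-K,K]$ into intervals of equal length $h$. On one such interval $I=[s_0,s_1]$ we have
\[
\int_Ia^+(x,s)f(x-\gamma_+(s))\ud s=a^+(x,s_0)g_I(D)f+\int_I\partial_sa^+(x,v)g_{[v,s_1]}(D)f\ud v.
\]
By \eqref{eq:cwikel} and \eqref{eq:weak}, the last operator has $S^{\tau,\infty}$ norm $\lesssim h^{1+1/\tau}$. The same holds for $a^-$. There are $O(1/h)$ intervals, so the total error is $O(h^{1/\tau})$. By \eqref{eq:perturb}, it suffices to fix the partition and to prove that
\begin{equation}\label{eq:goal}
\lim_{y\to0}y^\tau N\Big(y,\sum_\iota f_\iota(x)g_\iota(D)\Big)=(2\pi)^{-n}\sum_\iota m_\iota\Norm{f_\iota}{L^\tau}^\tau,\qquad f_\iota\in L^\tau.
\end{equation}
By \eqref{eq:cwikel} and \eqref{eq:perturb} again, we may assume that the $\hat f_\iota$ are smooth and supported in $\{\abs\xi\leq L\}$.

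Apply Lemma \ref{lem:structure} with a large $R$, and let $T_R=\sum_\iota f_\iota(x)G_\iota(D)$. By \eqref{eq:negl}, the operator in \eqref{eq:goal} differs from $T_RU(D)$ by an operator with $\Delta=0$. The factor $U(D)$ is unitary and does not affect singular values.

The map $\mathcal PT=\sum_\Lambda1_\Lambda(D)T1_\Lambda(D)$ is bounded on $S^{\tau,\infty}$, uniformly in $R$. Let $\Theta$ be the $L$-neighbourhood of the boundaries of the cubes. A frequency in $\Lambda\setminus\Theta$ stays in $\Lambda$ under $T_R$, so
\[
T_R-\mathcal PT_R=(1-\mathcal P)\big(T_R1_\Theta(D)\big).
\]
The functions $G_\iota$ are constant on the cubes, and $\Theta$ occupies a fraction $O(L/R)$ of each cube. By \eqref{eq:distr} and \eqref{eq:cwikel},
\begin{equation}\label{eq:offdiag}
\Norm{T_R-\mathcal PT_R}{S^{\tau,\infty}}\lesssim R^{-1/\tau},
\end{equation}
with a constant independent of $R$.

Let $W_R(f)$ be the operator on $L^2([0,R]^n)$ with the kernel $(2\pi)^{-n}\hat f(\xi-\xi')$. Then $\mathcal PT_R$ is unitarily equivalent to $\bigoplus_\Lambda G_\Lambda W_R(f_{\iota(\Lambda)})$. Hence
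\[
N(y,\mathcal PT_R)=R^{-n}\sum_\iota\sum_j\abs{\{\sigma_j(W_R(f_\iota))\,G_\iota>y\}}.
\]
By \eqref{eq:distr} and dominated convergence,
\begin{equation}\label{eq:diag}
\lim_{y\to0}y^\tau N(y,\mathcal PT_R)=\sum_\iota m_\iota R^{-n}\Norm{W_R(f_\iota)}{S^\tau}^\tau.
\end{equation}

We finish with Szeg\H{o}'s argument. Let $f=f_\iota$, $W=W_R(f)$, and let $m\geq1$ be an integer. The kernel of $(W^*W)^m$ is bounded uniformly in $R$. On the diagonal, at distance more than $2mL$ from the boundary, it equals $(2\pi)^{-n}\int\abs f^{2m}$. Therefore
\[
R^{-n}\operatorname{tr}(W^*W)^m\to(2\pi)^{-n}\int\abs f^{2m},\qquad R\to\infty.
\]
We have $\Norm{W}{L^2\to L^2}\leq\Norm{f}{L^\infty}$. Approximating $u^{\tau/2-1}$ uniformly by polynomials on $[0,\Norm{f}{L^\infty}^2]$, we obtain $R^{-n}\Norm{W}{S^\tau}^\tau\to(2\pi)^{-n}\Norm{f}{L^\tau}^\tau$. Now \eqref{eq:goal} follows from \eqref{eq:offdiag}, \eqref{eq:diag} and \eqref{eq:perturb}.
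\end{proof}

\subsection{Closing the argument}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We have already proved the upper bound in \eqref{eq:critical}. For the lower bound, suppose that $[b,H_\gamma]\in S^{\tau,\infty}$. Let $\wt b$ be the convolution of $b$ with a non-negative $C^\infty_c$ function of integral one. Then $[\wt b,H_\gamma]$ is an average of conjugates of $[b,H_\gamma]$ by translations, so $\Norm{[\wt b,H_\gamma]}{S^{\tau,\infty}}\lesssim\Norm{[b,H_\gamma]}{S^{\tau,\infty}}$.

The linear map $T\mapsto\bigoplus_k\calM_kT$ is bounded in the operator norm. It is bounded on $S^2$ because $\sum_k\phi_k^2\lesssim1$. Hence it is bounded on $S^{\tau,\infty}$. Let $\chi\in C_c^\infty$ with $0\leq\chi\leq1$, and let $T_k=\chi\calM_k[\wt b,H_\gamma]$. It follows that
\[
\sum_ky^\tau N(y,T_k)\lesssim\Norm{[b,H_\gamma]}{S^{\tau,\infty}}^\tau,\qquad y>0.
\]
By \eqref{eq:schur}, Proposition \ref{prop:weyl} applies to $T_k$ with $a^-=0$. It gives
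\begin{equation}\label{eq:onescale}
\lim_{y\to0}y^\tau N(y,T_k)=c_\gamma\iint\big|\chi(x)\psi(s-k)\big(\wt b(x)-\wt b(x-\gamma_+(s))\big)\big|^\tau e^{-\abs\beta s}\ud x\ud s.
\end{equation}
We sum over $k$, using $\sum_k\psi(s-k)^\tau\geq1$, and then let $\chi\to1$ and $\wt b\to b$. Fatou's lemma gives $\Norm{b}{\dot B_\tau^+}\lesssim\Norm{[b,H_\gamma]}{S^{\tau,\infty}}$, and \eqref{eq:critical} follows from Lemma \ref{lem:besov}.

Suppose next that $[b,H_\gamma]\in S^{\tau,r}$ with $1\leq r<\infty$. Then each $T_k$ belongs to $S^{\tau,r}$, so the limits in \eqref{eq:onescale} vanish. Hence $\Norm{b}{\dot B_\tau^+}=0$, and $b$ is constant by Lemma \ref{lem:besov}.

Finally, let $\gamma$ be not odd and $\Norm{b}{\dot B_\tau}<\infty$. We use the functions $b_j=\theta_j*b$ from the proof of Proposition \ref{prop:upper}. By \eqref{eq:LP}, the amplitudes
\[
a^\pm(x,s)=\pm\big(b_j(x)-b_j(x-\gamma_\pm(s))\big)
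\]
belong to $C^1([-K,K];L^\tau)$. Thus Proposition \ref{prop:weyl} gives
\begin{equation}\label{eq:truncweyl}
\lim_{y\to0}y^\tau N(y,[b_j,H^K])=c_\gamma\int_{e^{-K}\leq\abs t\leq e^K}\Norm{b_j-b_j(\cdot-\gamma(t))}{L^\tau}^\tau\frac{\ud t}{\abs t^{1+\abs\beta}}.
\end{equation}
By \eqref{eq:Fd}, we have $\Norm{b-b_j}{L^\tau}\lesssim e^{j\abs\beta/\tau}\Norm{\omega_b}{L^\tau(\nu)}\to0$ as $j\to-\infty$. So $[b-b_j,H^K]\to0$ in $S^{\tau,\infty}$ by \eqref{eq:cwikel} and \eqref{eq:weak}. By \eqref{eq:perturb}, the identity \eqref{eq:truncweyl} holds with $b$ in place of $b_j$. Letting $K\to\infty$, we obtain \eqref{eq:weyl} from Proposition \ref{prop:upper} and \eqref{eq:perturb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
For $p>\tau$, Theorem \ref{thm:main3} and Lemma \ref{lem:besov} give $\Norm{[b,H_\gamma]}{S^p}\sim\Norm{b}{\dot B_p}$. If also $p\leq\abs\beta$, this is finite only for constants, by the same lemma. For $p\leq\tau$ we have $S^p\subset S^{\tau,\tau}$, and Theorem \ref{thm:main2} applies.
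\end{proof}

\section{Extensions, open problems}\label{sect:ext}

\subsection{Off-diagonal}
Let $1<p<q<\infty$ and $\alpha=1/p-1/q$. Set
\[
\Norm{b}{\dot C^{\alpha,0}_\beta}=\sup_{x,k}\abs{Q(x,k)}^{-\alpha}\omega_b(x,k).
\]
It is asked in \cite{O22} whether this quantity always controls $\Norm{[b,H_\gamma]}{L^p\to L^q}$, and the range of validity is asked for in \cite{O23}. Let $\Omega$ be the closed $L^p$ improving trapezoid of Christ \cite{Christ}. It consists of the points $(1/p,1/q)$ with
\begin{equation}\label{eq:trapezoid}
\frac{n-1}p\leq\frac nq,\qquad\frac np\leq1+\frac{n-1}q,\qquad0\leq\frac1p-\frac1q\leq\frac1{\tau-1}.
\end{equation}
Oikari \cite{O23} proved that $\Norm{[b,H_\gamma]}{L^p\to L^q}\lesssim\Norm{b}{\dot C^{\alpha,0}_\beta}$ in the interior of $\Omega$, for all monomial curves. The localization \eqref{eq:schur} shows that this range cannot be enlarged beyond its closure.

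\begin{thm}\label{thm:offdiag}
Let $b\in L^1_{\loc}(\R^n;\C)$ and $1<p<q<\infty$. If $(1/p,1/q)$ lies in the interior of $\Omega$, then
\[
\Norm{[b,H_\gamma]}{L^p\to L^q}\sim\Norm{b}{\dot C^{\alpha,0}_\beta}.
\]
If $(1/p,1/q)\notin\Omega$, then $[b,H_\gamma]$ maps $L^p$ to $L^q$ only when $b$ is constant.
\end{thm}

\begin{proof}
The upper bound is the result of \cite{O23} just quoted. The lower bound holds for all $p<q$, by \eqref{eq:schur} and Lemma \ref{lem:local}.

Suppose that the commutator is bounded and that $b$ is not constant. After a mollification we may assume that $b$ is smooth. By Lemma \ref{lem:besov}, the function $a(x,s)=b(x)-b(x-\gamma_+(s))$ is non-zero at some point $(x_0,s_0)$. Multiplying $b$ by a constant, we may assume that $\operatorname{Re}a\geq1$ on a neighbourhood $O\times I_0$ of this point. Apply \eqref{eq:schur} with $f,g\geq0$ and with $\phi\geq0$ supported close to $\gamma_+(s_0)$, and take real parts. We find that $1_O\,g_I(D)$ maps $L^p$ to $L^q$, for a smaller interval $I$ centred at $s_0$.

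We test this operator on the three standard examples, with $\vare\to0$. The indicator of the $\vare$-neighbourhood of $x_0-\gamma_+(I)$ gives $\vare^{n/q}\lesssim\vare^{(n-1)/p}$. The indicator of the ball of radius $\vare$ centred at $x_0-\gamma_+(s_0)$ gives $\vare^{1+(n-1)/q}\lesssim\vare^{n/p}$. The indicator of
\[
x_0-\gamma_+(s_0)+\Big\{\sum_{j=1}^nu_j\gamma_+^{(j)}(s_0):\abs{u_j}\leq\vare^j\Big\}
\]
gives $\vare^{1+(\tau-1)/q}\lesssim\vare^{(\tau-1)/p}$. These three estimates imply \eqref{eq:trapezoid}.
\end{proof}

In particular, the question of \cite{O22} has a negative answer. For the parabola and $(p,q)=(4,16)$, every $b\in C^\infty_c$ belongs to $\dot C^{\alpha,0}_\beta$, but no non-zero such $b$ gives a bounded commutator. We do not treat the upper bound on the boundary of $\Omega$. As observed in \cite{O22}, it would follow from endpoint estimates for a positive fractional integral along the curve. For estimates of that kind, see \cite{DS}.

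\subsection{Other spectral asymptotics}
For an odd curve, the two branches are degenerate at the same frequencies, and Lemma \ref{lem:model} $(ii)$ fails. The norm equivalence \eqref{eq:critical} still holds, but we have not found the limit in \eqref{eq:weyl}. When $\abs\beta\geq\tau$, the formula \eqref{eq:weyl} concerns only constant symbols, and a different law should take its place.

\begin{prbl}
Find the asymptotics of $\sigma_j([b,H_\gamma])$ for odd curves with $\abs\beta<\tau$, and for all curves with $\abs\beta\geq\tau$. If $\abs\beta=\tau$ and $0\neq b\in C_c^\infty$, is $\sigma_j$ of the order $(j^{-1}\log j)^{1/\tau}$?
\end{prbl}

\begin{prbl}
Determine the Schatten cut-off for commutators of general singular Radon transforms, in terms of the homogeneous dimension and the curvature of the underlying surfaces.
\end{prbl}

\begin{thebibliography}{99}

\bibitem{AKC} G. I. Arkhipov, A. A. Karatsuba and V. N. Chubarikov, \emph{Trigonometric integrals}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 971--1003.

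\bibitem{BS} M. Sh. Birman and M. Z. Solomjak, \emph{Spectral theory of self-adjoint operators in Hilbert space}, Reidel, Dordrecht, 1987.

\bibitem{BGLW} T. Bongers, Z. Guo, J. Li and B. D. Wick, \emph{Commutators of Hilbert transforms along monomial curves}, Studia Math. 257 (2021), 295--311.

\bibitem{BGGIST} L. Brandolini, G. Gigante, A. Greenleaf, A. Iosevich, A. Seeger and G. Travaglini, \emph{Average decay estimates for Fourier transforms of measures supported on curves}, J. Geom. Anal. 17 (2007), 15--40.

\bibitem{Christ} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), 1033--1048.

\bibitem{CST} A. Connes, D. Sullivan and N. Teleman, \emph{Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes}, Topology 33 (1994), 663--681.

\bibitem{Cwikel} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. (2) 106 (1977), 93--100.

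\bibitem{DS} S. Dendrinos and B. Stovall, \emph{Uniform bounds for convolution and restricted X-ray transforms along degenerate curves}, J. Funct. Anal. 268 (2015), 585--633.

\bibitem{FLL} Z. Fan, M. Lacey and J. Li, \emph{Schatten classes and commutators of Riesz transform on Heisenberg group and applications}, J. Fourier Anal. Appl. 29 (2023).

\bibitem{FSZ} R. L. Frank, F. Sukochev and D. Zanin, \emph{Asymptotics of singular values for quantum derivatives}, Trans. Amer. Math. Soc. 376 (2023), 2047--2088.

\bibitem{H24} T. Hyt\"onen, \emph{Schatten properties of commutators on metric spaces}, arXiv:2411.02613.

\bibitem{H26} T. Hyt\"onen, \emph{Rough spectral asymptotics for commutators of general singular integrals}, arXiv:2609.30961.

\bibitem{Janson} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978), 263--270.

\bibitem{JP} S. Janson and J. Peetre, \emph{Paracommutators---boundedness and Schatten--von Neumann properties}, Trans. Amer. Math. Soc. 305 (1988), 467--504.

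\bibitem{JW} S. Janson and T. H. Wolff, \emph{Schatten classes and commutators of singular integral operators}, Ark. Mat. 20 (1982), 301--310.

\bibitem{LMO} K. Li, H. Martikainen and T. Oikari, \emph{Curved commutators in the plane}, Math. Ann. 395 (2026), Paper No. 66.

\bibitem{LZ} K. Li and Y. Zeng, \emph{Curved commutators in higher dimensions}, arXiv:2609.18613.

\bibitem{LMSZ} S. Lord, E. McDonald, F. Sukochev and D. Zanin, \emph{Quantum differentiability of essentially bounded functions on Euclidean space}, J. Funct. Anal. 273 (2017), 2353--2387.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. 75 (1978), 1060--1062.

\bibitem{O22} T. Oikari, \emph{Lower bound of the parabolic Hilbert commutator}, Adv. Math. 404 (2022), 108451.

\bibitem{O23} T. Oikari, \emph{On the $L^p$-to-$L^q$ boundedness and compactness of commutators along monomial curves}, arXiv:2304.00621.

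\bibitem{Peller} V. V. Peller, \emph{Hankel operators of class $\mathfrak S_p$ and their applications}, Mat. Sb. 113 (1980), 538--581.

\bibitem{RS} R. Rochberg and S. Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}, J. Funct. Anal. 86 (1989), 237--306.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., Providence, 2005.

\end{thebibliography}

\end{document}
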